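\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\Pb{P_\beta}
\def\les{\lesssim}
\def\ges{\gtrsim}
\def\oS{\overline\Sigma}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Electrowetted droplets]{Young's law and Lippmann's law\\ for electrowetted droplets in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a conducting convex droplet in $\R^3$, separated from a grounded electrode by a dielectric layer of thickness $d$. For every value of the rescaled charge and all small $d$, we prove that each minimizer of the energy is $C^{1,\alpha}$ up to the contact line, meets the layer exactly at Young's angle, and turns to Lippmann's angle within a boundary layer of height comparable to $d$.
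\end{abstract}

\maketitle

\section{Introduction}

Write $x=(x',z)\in\R^2\times\R$, let $H:=\{z\ge0\}$, and fix $\beta\in(-1,1)$, $\eps>0$ and $Q>0$. This paper describes, for small $d>0$, the minimizers of
\begin{equation}\label{min}
\min\left\{\Pb(E)+Q^2\cI_d(E):\ E\subset H\text{ convex body},\ |E|=1\right\}.
\end{equation}
Here $\Sigma:=\partial E\cap\{z>0\}$ is the free surface, $W(E):=\cH^2(E\cap\partial H)$ is the wetted area, and $\Pb(E):=\cH^2(\Sigma)-\beta W(E)$. The contact line $\Gamma$ is the boundary of $E\cap\partial H$ in $\partial H$. Setting $a=\eps$ in $\{z<0\}$ and $a=1$ in $\{z>0\}$, we define
\[
\Cp_d(E):=\inf\left\{\int a|\nabla u|^2:\ u\in C_c^\infty(\{z>-d\}),\ u\ge1\text{ on }E\right\},\qquad \cI_d(E):=\frac{\eps}{d\,\Cp_d(E)}.
\]
This is the standard setting of electrowetting on a dielectric \cite{MB}, at prescribed charge and with unit surface tension. A conducting drop rests on a layer of permittivity $\eps$ and thickness $d$, which covers a grounded electrode. If the drop carries the charge $Q\sqrt{2\eps/d}$, then its electrostatic energy is $Q^2\cI_d(E)$ and its voltage $U$ satisfies $\eps U^2/(2d)=Q^2\cI_d(E)^2$.

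There are two classical predictions for the contact angle, the laws of Young and of Lippmann \cite{Lip,MB}:
\[
\cos\theta_Y=\beta\qquad\text{and}\qquad\cos\theta_L=\beta+\frac{\eps U^2}{2d}.
\]
Buehrle, Herminghaus and Mugele \cite{BHM} argued that both are correct, the first at distances from the contact line much smaller than $d$ and the second at distances much larger than $d$. This picture is supported by experiments \cite{MBu} and by matched asymptotic expansions \cite{CR}. A rigorous study of the formation of the macroscopic angle is proposed as an open problem by Goldman and Ruffini \cite[Section 4, (viii)]{GR}.

The two closest mathematical results concern Young's law. Scheid and Witomski \cite{SW} derive it for a drop which is assumed to be axially symmetric, of class $C^1$ up to the contact line, and stationary under unconstrained variations. Goldman, Novaga and Prade \cite{GNP}, whose paper is our starting point, prove it for actual minimizers. Their theorem is planar and requires a small charge, and their model has no electrode, so Lippmann's law does not appear in it.

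As in \cite{GNR18,GNP} we work with convex sets, because capacitary drop models are ill-posed without a geometric restriction \cite{GNR15,MN}. The constraint is also the main difficulty. The Euler--Lagrange equation is not available, and natural boundary conditions can fail at the ends of segments contained in $\Sigma$. This does happen for almost minimizers of $\Pb$ \cite[Section 4]{GNP} and in the Rochet--Chon\'e problem \cite{MRZ}.

Let $K_\theta$ be the spherical cap of unit volume resting on $\partial H$ with contact angle $\theta$, centered on the $z$-axis. Since $W(K_\theta)$ is decreasing in $\theta$ and diverges as $\theta\to0$, there is exactly one $\theta_L\in(0,\theta_Y)$ such that
\begin{equation}\label{thetaL}
\cos\theta_L=\beta+\eta,\qquad\text{where }\ \eta:=Q^2/W(K)^2\ \text{ and }\ K:=K_{\theta_L}.
\end{equation}
As $Q$ runs through $(0,\infty)$, this angle takes every value in $(0,\theta_Y)$. The macroscopic statement is the easy one.

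\begin{theorem}\label{thm:macro}
For $d$ small enough, \eqref{min} has a minimizer. As $d\to0$, minimizers converge to $K$ in the Hausdorff distance, up to horizontal translations, and $\eps U^2/(2d)\to\eta$.
\end{theorem}

Our main result resolves the drop near the contact line. We denote by $\nu$ the outer unit normal of $\Sigma$ and by $\theta:=\arccos\nu_3$ its inclination.

\begin{theorem}\label{thm:main}
For all $\beta\in(-1,1)$, $\eps>0$ and $Q>0$ there are $d_0,C>0$ and $\alpha\in(0,1)$ such that, for $d\le d_0$, every minimizer of \eqref{min} has the following properties.
\begin{itemize}
\item[(i)] $\Sigma$ is locally $C^{1,1}$, and it is $C^{1,\alpha}$ up to $\Gamma$, with $|\nu(x)-\nu(y)|\le C(|x-y|/d)^\alpha$.
\item[(ii)] Young's law $\theta=\theta_Y$ holds at every point of $\Gamma$.
\item[(iii)] At every point $x=(x',z)\in\Sigma$,
\[
|\theta(x)-\theta_Y|\le C\Big(\frac zd\Big)^\alpha\qquad\text{and}\qquad|\theta(x)-\theta_L|\le C\Big(\frac dz+z\Big)+o(1),
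\]
where $o(1)\to0$ as $d\to0$, uniformly in $x$ and in the minimizer.
\end{itemize}
\end{theorem}

Thus the inclination is Young's angle for $z\ll d$ and Lippmann's angle for $d\ll z\ll1$. No symmetry or regularity is assumed, and the two angles need not be close.

We now outline the proof. Filling in the steep part of the drop shows that the contact angle stays away from $\pi$, and that minus its cotangent is semiconvex where the angle exceeds $\theta_Y$. Regularity comes from cutting with planes, an idea of Caffarelli and Lions (see \cite{LP,MRZ}, and \cite{GNR18} for planar charged drops). We combine it with the fact that the potential has H\"older exponent larger than $1/2$; the weakness of the edge singularity also underlies \cite{BHM,SW}. We then localize the optimality condition on the faces of $E$, by the sweeping method of Rochet and Chon\'e \cite{RC}, developed further in \cite{MRZ}.

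This shows at once that the contact angle is at least $\theta_Y$. The reverse inequality is the heart of the matter, and we prove it by a maximum principle along the contact line. Near a maximum of the angle above $\theta_Y$, the surface contains many short segments issuing from $\Gamma$. Optimality forces the barycenter of the pressure on each segment into its upper half. However, the pressure decreases along these segments, and near a maximum they cannot fan out enough to compensate.

We do not address uniqueness or symmetry of minimizers. In view of the contact line instabilities studied in \cite{FK}, symmetry may well fail for large $Q$. Contact angle saturation, the other half of the problem in \cite{GR}, remains open.

Section \ref{sec:pre} collects preliminaries and Section \ref{sec:ex} proves Theorem \ref{thm:macro}. The filling construction is in Section \ref{sec:out}, the regularity theory in Section \ref{sec:reg}, and Young's law in Section \ref{sec:young}.

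\section{Preliminaries}\label{sec:pre}

We write $A\les B$ if $A\le CB$ with $C$ depending only on $\beta,\eps,Q$, and $A\simeq B$ if $A\les B\les A$. Always $d\le1$. The height of a point $y$ is $z_y$. The perimeter and the support function of $E$ are $P(E)$ and $h_E$, and $\dv_\tau$ is the tangential divergence. We refer to \cite{Sch} for convex geometry.

\subsection{Capacitance and potentials}
The capacitance is increasing under inclusion and upper semicontinuous under Hausdorff convergence. Compressing test functions vertically in the layer gives
\begin{equation}\label{scal}
\Cp_d(sE)=s\Cp_{d/s}(E)\ge s^2\Cp_d(E)\qquad\text{for }0<s\le1.
\end{equation}
If $\zeta\in C_c^\infty(\R^3)$ and $\zeta\ge1$ on $E$, then
\begin{equation}\label{plate}
W(E)\le\frac1{\cI_d(E)}\le\int_{\R^2}\zeta(x',0)^2\,dx'+C_\zeta\,d .
\end{equation}
For the lower bound, integrate along vertical segments under the wetted set. For the upper bound, test with $\zeta$ in $H$ and with $\zeta(x',0)(1+z/d)$ in the layer.

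Let $u$ be the capacitary potential and $v:=1-u$. Then $v$ is continuous, $0\le v\le1$, $v=0$ on $E$, $v=1$ on $\{z\le-d\}$, and $\dv(a\nabla v)=0$ elsewhere. By the maximum principle, $v\ge-z/d$ in the layer. We use two facts about positive solutions vanishing on an open part of the boundary of a Lipschitz domain.
\begin{itemize}
\item[(A)] For harmonic functions, the gradient has nontangential limits almost everywhere on that part. They are normal to the boundary, and the nontangential maximal function of the gradient is locally in $L^2$ \cite{Ken}.
\item[(B)] For uniformly elliptic equations in divergence form, Carleson's estimate and the boundary Harnack inequality hold \cite{CFMS}. That is, solutions vanishing on the boundary in $B_{Cr}$, and equal to $1$ at a point of $B_r$ at distance $\simeq r$ from the boundary, are bounded and mutually comparable in $B_r$, with scale invariant constants.
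\end{itemize}

\subsection{Convex bodies and their slices}
Let $E\subset H$ be a convex body with $W(E)>0$ and maximal height $\bar z$, and let $E_z\subset\R^2$ be its horizontal slices. For $e_\omega:=(\cos\omega,\sin\omega)$ set
\[
h(\omega,z):=\max_{x'\in E_z}x'\cdot e_\omega,\qquad S_z:=h(\cdot,z)+\partial_\omega^2h(\cdot,z).
\]
The function $h$ is continuous, and concave in $z$. The measure $S_z\ge0$ is the image of arclength on $\partial E_z$ under the Gauss map. At a point of $E$ with $0<z<\bar z$ and $x'\cdot e_\omega=h(\omega,z)$, the outer normals of azimuth $\omega$ are proportional to $(e_\omega,-\mu)$, with $\mu=-\cot\theta$ a supergradient of $h(\omega,\cdot)$ at $z$. In particular $\partial_zh$ exists $dS_z\,dz$-a.e. We define
\[
m(\omega):=\partial_zh(\omega,0^+)=:-\cot\gamma(\omega)\in(-\infty,+\infty],\qquad m_Y:=-\cot\theta_Y.
\]
The function $m$ is lower semicontinuous. At a point where $\Gamma$ has a unique normal $e_\omega$, the tangent cone of $E$ is a wedge of opening $\gamma(\omega)$. When $\gamma(\omega)<\pi$ we let $\nu$ denote there the normal of the upper face of this wedge.

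We will also use the measure $M_E:=(\Delta_{\mathbb S^2}+2)h_E\ge0$. It satisfies
\begin{equation}\label{mixed}
P(E')-P(E)=\frac12\int(h_{E'}-h_E)\,d(M_E+M_{E'}).
\end{equation}
If $\Sigma$ is locally $C^{1,1}$ and $\kappa$ is the sum of its principal curvatures, then $M_E$ dominates the image of $\kappa\,\cH^2\llcorner\Sigma$ under $\nu$.

\subsection{Capillarity}
We have $\Pb=P-(1+\beta)W\ge\frac{1-\beta}2P$. Since $W$ is upper semicontinuous, $\Pb$ is lower semicontinuous on convex bodies. Up to horizontal translations, $K_\theta$ is the only minimizer of $P_{\cos\theta}$ at unit volume \cite[Chapter 19]{Mag}. The divergence theorem gives $\iint\partial_zh\,dS_z\,dz=|E_{\bar z}|-W(E)$. Hence, by the coarea formula,
\begin{equation}\label{slice}
\Pb(E)=\iint f(\partial_zh)\,dS_z\,dz+(1-\beta)|E_{\bar z}|,\qquad f(\mu):=\sqrt{1+\mu^2}+\beta\mu .
\end{equation}
The function $f$ is positive and strictly convex, and $f'(-\cot\theta)=\beta-\cos\theta$. Its minimum is at $m_Y$.

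\section{Existence of minimizers and Lippmann's law}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:macro}]
By \eqref{plate}, the energy of $K$ is at most $e_0:=\Pb(K)+Q^2/W(K)$. A competitor with energy at most $e_0$ has bounded perimeter and unit volume, hence bounded diameter. For small $d$ it meets $\{z\le1\}$, since otherwise $\Cp_d\les1$ and $\cI_d\ges1/d$. After a horizontal translation it therefore lies in a fixed ball. Existence follows from Blaschke's theorem and lower semicontinuity.

Let $E_*$ be a limit of minimizers along a sequence $d\to0$. By \eqref{plate}, $\liminf\cI_d\ge1/W(E_*)$. Convexity of $t\mapsto Q^2/t$ and \eqref{thetaL} then give
\[
e_0\ge\Pb(E_*)+\frac{Q^2}{W(E_*)}\ge P_{\beta+\eta}(E_*)+\frac{2Q^2}{W(K)}\ge P_{\beta+\eta}(K)+\frac{2Q^2}{W(K)}=e_0 .
\]
So $E_*$ is a translate of $K$, and the two terms of the energy converge separately: $\Pb\to\Pb(K)$ and $\cI_d\to1/W(K)$. The latter is the claim on $U$.
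\end{proof}

From now on $d$ is small and $E$ is any minimizer, translated so that its distance from $K$ is $o(1)$. Since both $P$ and $\Pb$ converge, $W(E)\to W(K)$. Thus $E_0$ converges to the wetted disc of $K$. In particular $E\supset H\cap\overline B_\rho$ for a fixed $\rho>0$. Moreover
\begin{equation}\label{pos}
\Pb(E)-Q^2\cI_d(E)\to P_{\beta+\eta}(K)>0 .
\end{equation}

\begin{lemma}\label{lem:out}
There is $c_0>0$ such that $\Pb(F)\ge\Pb(E)$ for every convex body $F$ with $E\subset F\subset H$ and $|F|\le1+c_0$.
\end{lemma}

\begin{proof}
Compare $E$ with $sF$, where $s=|F|^{-1/3}$. By \eqref{scal}, $\cI_d(sF)\le s^{-2}\cI_d(E)$. Hence
\[
s^2(\Pb(F)-\Pb(E))\ge(1-s^2)\big(\Pb(E)-s^{-2}Q^2\cI_d(E)\big),
\]
which is nonnegative by \eqref{pos} if $c_0$ is small.
\end{proof}

We record a consequence of convexity for later blow-up arguments.
\begin{itemize}
\item[(C)] Let $E^k$ be minimizers with $d_k\to0$, let $\partial E^k\ni y_k\to y$, and let $r_k\to0$. Then every local Hausdorff limit of $(E^k-y_k)/r_k$ contains the tangent cone of $K$ at $y$.
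\end{itemize}
Indeed, $E^k$ eventually contains the segment from $y_k$ to any given interior point of $K$. The cone is a half-space or a wedge of opening $\theta_L$. If $y_k$ lies on the contact line, the limit therefore contains a horizontal line, and so it is a cylinder.

\section{Outward minimality under convexity constraint}\label{sec:out}

\begin{lemma}\label{lem:fill}
Let $I$ be a closed arc of length less than $\pi$. Let $\chi\in C^2(I)$ satisfy $\chi>m_Y$ on $I$ and $\chi\ge m$ at the endpoints of $I$. Put $\xi:=f(\chi)''+f(\chi)$. Then
\begin{equation}\label{fill}
\iint_{\{\omega\in I,\ \partial_zh>\chi\}}\big(f(\partial_zh)-f(\chi)\big)\,dS_z\,dz\le\int_0^{\bar z}\!\!\int_I z\,(\partial_zh-\chi)_+\,\xi_+\,d\omega\,dz .
\end{equation}
If $\xi=0$, then $m\le\chi$ on $I$.
\end{lemma}

\begin{proof}
Let $\tilde h=h$ for $\omega\notin I$, and for $\omega\in I$ let
\[
\tilde h(\omega,z):=\max_{t\ge z}\big(h(\omega,t)-(t-z)\chi(\omega)\big)=h(\omega,z)+\int_z^{\bar z}(\partial_zh-\chi)_+ .
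\]
This function is concave in $z$. It equals $h$ at the endpoints of $I$, so it is continuous. The set
\[
F:=\{x:\ 0\le z\le\bar z,\ x'\cdot e_\omega\le\tilde h(\omega,z)\text{ for all }\omega\}
\]
is a uniformly bounded convex body containing $E$. Since $\theta_L<\theta_Y$, we have $\partial_zh<m_Y$ above a height $o(1)$. There $F$ coincides with $E$, so Lemma \ref{lem:out} applies.

Let $h^F$ and $S^F_z$ be associated with $F$. Then $h\le h^F\le\tilde h$, and $h^F=\tilde h$ holds $S_z^F$-a.e.\ by Aleksandrov's lemma \cite[Section 7.5]{Sch}. A concave function which touches a differentiable function from above is differentiable at the contact point. Hence $\partial_z\tilde h$ exists and equals $\partial_zh^F$, $dS_z^F\,dz$-a.e. It also exists $dS_z\,dz$-a.e., and equals $\min(\partial_zh,\chi)$ on $I$.

The measure $S_z^F-S_z$ is supported in the closure of $\{\omega:\tilde h(\omega,z)>h(\omega,z)\}$. On this closure $\chi(\omega)$ is a supergradient of $\tilde h(\omega,\cdot)$ at $z$. Therefore \eqref{slice} gives
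\[
0\le\Pb(F)-\Pb(E)=\iint\big(f(\partial_z\tilde h)-f(\partial_zh)\big)\,dS_z\,dz+\iint f(\chi)\,d(S_z^F-S_z)\,dz .
\]
The first term is minus the left side of \eqref{fill}. Integrating by parts in $\omega$, the second equals $\iint(h^F-h)\xi\le\iint(\tilde h-h)\xi_+$. By Fubini, this last integral is the right side of \eqref{fill}.

Suppose that $\xi=0$. By \eqref{fill}, almost no point of $\partial E$ has a normal $(e_\omega,-\mu)$ with $\omega\in I$ and $\mu>\chi(\omega)$. All other supporting half-spaces of $E$ contain $F$, so $F=E$. On the other hand, $\xi=0$ gives
\[
f'(\chi)(\chi''+\chi)\le\chi f'(\chi)-f(\chi)=-(1+\chi^2)^{-1/2}<0 .
\]
So inside $I$ the function $\tilde h(\cdot,z)$ is a supremum of functions satisfying $\phi''+\phi\ge0$. It lies above $h(\cdot,z)$, with equality at the endpoints, so it is a support function. Thus $\tilde h=h^F=h$, which means that $m\le\chi$.
\end{proof}

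\begin{corollary}\label{cor:m}
We have $m\les1$, and $m$ is locally semiconvex on the open set $\{m>m_Y\}$. Moreover
\begin{equation}\label{trans}
|\partial_zh|\les1\ \text{ for }z\le\rho/2,\qquad x\cdot\nu\ges1\ \text{ for every outer normal $\nu$ at any }x\in\Sigma .
\end{equation}
\end{corollary}

\begin{proof}
Let $F_t:=H\cap(\rho e_3+(1+t)(E-\rho e_3))\supset E$. Since $P(F_t)\le(1+t)^2P(E)$, Lemma \ref{lem:out} gives $W(F_t)-W(E)\les t$ for small $t>0$. The wetted set of $F_t$ is $(1+t)E_{t\rho/(1+t)}$, so the mixed area formula yields
\[
\int\Big((1+t)\,h\big(\omega,\tfrac{t\rho}{1+t}\big)-h(\omega,0)\Big)dS_0\les t .
\]
The integrand is nonnegative. By Fatou's lemma, the nonnegative function $h(\cdot,0)+\rho m$ has bounded integral with respect to $S_0$. As $d\to0$, $S_0$ converges weakly to a positive multiple of $d\omega$. So there is a constant $M>m_Y$ such that every arc of length $\pi/4$ contains a point where $m\le M$. Given $\omega_0$, choose such a point on each side of it, and apply Lemma \ref{lem:fill} with $f(\chi)=2f(M)\cos(\omega-\omega_0)$. This gives $m(\omega_0)\les1$.

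Next let $I$ be a short arc in $\{m>m_Y\}$, and let $\phi''+\phi=0$ with $\phi=f(m)$ at the endpoints. Then $\phi$ is positive and concave, so $\phi>f(m_Y)$, and Lemma \ref{lem:fill} gives $f(m)\le\phi$. Hence $f(m)''+f(m)\ge0$ on $\{m>m_Y\}$. Since $f^{-1}$ is smooth and increasing there, $m$ is locally semiconvex.

The first part of \eqref{trans} follows from concavity and $h(\cdot,\rho)\ge0$. For the second, the bound on $m$ keeps the normals of $\Sigma$ away from $-e_3$, and $x\cdot\nu=h_E(\nu)$ with $E\supset H\cap B_\rho$.
\end{proof}

In particular $\sin\theta\ges1$ for $z\le\rho/2$, and each $x\in\Sigma$ lies at distance $\les z_x$ from $\Gamma$.

\section{Regularity of the free surface}\label{sec:reg}

\begin{lemma}\label{lem:decay}
There is $\alpha\in(0,1)$ such that, for all $y\in\oS$ and $s>0$,
\[
\sup_{B_s(y)}v^2\les\Big(\frac s{z_y+d}\Big)^{1+\alpha}.
\]
\end{lemma}

\begin{proof}
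Let $(\varrho,\varphi)$ be polar coordinates in the $(x_1,z)$-plane, and consider the wedge $\{0\le\varphi\le\theta_L\}$. Fix $0<c<\sin(\theta_L/2)$. The function
\[
\Phi(\varphi):=\cos(p(\varphi-\pi))+\frac ca\sin(p(\varphi-\pi))
\]
is positive on $[\theta_L,2\pi]$ for $p=1/2$, hence also for some $p\in(1/2,1)$. Outside the wedge, $A\varrho^p\Phi+x_2^2-x_1^2$ solves $\dv(a\nabla\,\cdot\,)=0$, and for large $A$ it dominates $|x|^2$ in $B_1$. So every subsolution in $B_1$ with values in $[0,1]$ which vanishes on the wedge is $\les|x|^p$. The same is true with $a\equiv1$.

Fix $0<\alpha<2p-1$ and then a small $t\in(0,1/2)$. We claim that there is $r_0>0$ such that, for small $d$,
\[
\sup_{B_{tr}(y)}v^2\le t^{1+\alpha}\sup_{B_r(y)}v^2\qquad\text{if }\ r\le\min(r_0,z_y)\ \text{ or }\ z_y/r_0\le r\le d .
\]
Otherwise take counterexamples with $d,r_0\to0$, rescale them to $B_1$, and divide by their suprema. The rescaled drops have uniform density bounds at their boundary points, so these functions are locally equi-H\"older by De Giorgi's estimates. A limit is a subsolution, with coefficient $1$ in the first case and $a$ in the second. By (C) it vanishes on a wedge of opening $\theta_L$, which in the second case rests on $\{z=0\}$. This contradicts the previous paragraph if $t$ is small. Iterating the claim proves the lemma, since the omitted scales cost only a constant factor.
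\end{proof}

By (A), the electrostatic pressure
\[
g:=\frac d\eps\,Q^2\cI_d(E)^2|\nabla v|^2\simeq d|\nabla v|^2
\]
is defined a.e.\ on $\Sigma$. We measure the excess of the contact angle over $\theta_Y$ by
\[
\delta:=\sup_\omega(\beta-\cos\gamma(\omega))_+\le2 .
\]

\begin{lemma}\label{lem:var}
There are a number $\lambda\simeq1$ and a finite measure $N\ge0$ on $\Sigma$ such that, with $G:=\lambda+g$,
\begin{equation}\label{VI}
\int_\Sigma w\,dN\le\int_\Sigma w\,G\,x\cdot\nu\,d\cH^2+\int_\Gamma w\,\frac{\beta-\cos\gamma}{\sin\gamma}\,x\cdot\nu\,d\cH^1\qquad\text{for all convex }w:\R^3\to\R .
\end{equation}
For smooth $\psi\ge0$ vanishing near $\{z=0\}$ and any unit vector $e$, with $e_\tau:=e-(e\cdot\nu)\nu$,
\begin{equation}\label{N}
\int\psi\,dN=\int_\Sigma\dv_\tau(\psi x)\,d\cH^2\ges\int_\Sigma\nabla\psi\cdot e_\tau\,d\cH^2 .
\end{equation}
Finally, the measure $\Lambda:=G\,\cH^2\llcorner\Sigma+\delta\,\cH^1\llcorner\Gamma$ satisfies
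\begin{equation}\label{morrey}
\Lambda(B_s(y))\les s\min(1,s/z_y)^\alpha\qquad\text{for }y\in E,\ s\le1 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the capacitance.} Let $X\in C_c^\infty(\{z>-d\};\R^3)$ be tangent to $\partial H$. Its flow preserves $a$, so the derivative of $\Cp_d(E)$ along it is the left side of
\begin{equation}\label{had}
\int a\big(|\nabla v|^2\dv X-2\nabla v\cdot DX\nabla v\big)=\int_\Sigma|\nabla v|^2X\cdot\nu\,d\cH^2 .
\end{equation}
If $X$ vanishes near $\Gamma$, this identity follows from the divergence theorem and (A). The plane $\partial H$ contributes nothing, because $a\,\partial_zv\,(X\cdot\nabla v)$ is continuous across its dry part and vanishes on its wet part. By Caccioppoli's inequality and Lemma \ref{lem:decay},
\[
\int_{B_{2s}(y)}|\nabla v|^2\les s\Big(\frac s{z_y+d}\Big)^{1+\alpha}\qquad\text{for }y\in\oS,\ s\le\frac{z_y+d}4 .
\]
So cutting off $X$ at distance $s$ from $\Gamma$ changes the left side of \eqref{had} by $O(s^\alpha)$, at fixed $d$. Taking first $X=x$ near $E$ and using \eqref{trans}, we get $g\in L^1(\Sigma)$, and then \eqref{had} for all $X$.

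Choosing $X=\zeta x$ with $\zeta$ a cutoff function, we obtain, for $y$ and $s$ as above,
\[
\int_{\Sigma\cap B_s(y)}g\les d\Big(\frac s{z_y+d}\Big)^{1+\alpha}.
\]
If instead $s\ges z_y+d$, split $\Sigma\cap B_s(y)$ into the layers where $z+d\simeq2^jd$. Each layer is covered by $\les s/(2^jd)$ balls of the previous type, so $\int_{\Sigma\cap B_s(y)}g\les s$. This is \eqref{morrey} for $g\,\cH^2\llcorner\Sigma$. For $\cH^2\llcorner\Sigma$ and $\cH^1\llcorner\Gamma$ it follows from convexity.

\emph{Step 2: the area.} On a smooth convex surface, $\int\dv_\tau(\psi Y)=\int\psi\kappa\,Y\cdot\nu$. Approximate $E$ by smooth convex bodies, and take $Y=x$ and $Y=x-ce$ with $c$ small. By \eqref{trans}, the equality in \eqref{N} defines a measure $N\ge0$, and the inequality holds.

Now replace $\psi$ by $w\zeta_s(z)$, where $w$ is smooth and $\zeta_s$ increases from $0$ to $1$ on $(0,s)$. The term containing $\zeta_s'$ equals
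\[
\int_0^s\zeta_s'(z)\int_{\partial E_z}w\,\frac{z-\cos\theta\,x\cdot\nu}{\sin\theta}\,d\cH^1dz .
\]
Parametrize the slices by the polar angle. Almost every meridian ends at a point of $\Gamma$ where the tangent cone is a wedge, and approaches it nontangentially, so the normals converge along it. By dominated convergence, $N$ is finite and
\[
\int_\Sigma\dv_\tau(wx)\,d\cH^2=\int_\Sigma w\,dN+\int_\Gamma w\cot\gamma\,x\cdot\nu\,d\cH^1 .
\]

\emph{Step 3: minimality.} Let $\mathcal D(w)$ be the derivative of the energy along $wx$, cut off away from $E$. By Steps 1 and 2,
\[
\mathcal D(w)=\int_\Sigma w\,dN-\int_\Gamma w\,\frac{\beta-\cos\gamma}{\sin\gamma}\,x\cdot\nu-\int_\Sigma w\,g\,x\cdot\nu .
\]
Set $\lambda:=\mathcal D(1)/3$. By \eqref{scal}, $2\Pb(E)-2Q^2\cI_d(E)\le3\lambda\le2\Pb(E)$, so $\lambda\simeq1$ by \eqref{pos}.

We have $E=H\cap\{j\le1\}$, where $j(x)$ is the supremum of $x\cdot\nu/h_E(\nu)$ over the normals of $\Sigma$. Let $w$ be smooth and convex. For small $t>0$, the preimage of $E$ under $x\mapsto x/(1-tw(x))$, taken in a convex neighborhood of $E$, is the convex set $H\cap\{j+tw\le1\}$. Dilating it to unit volume gives an admissible variation with velocity $(c-w)x$, where $c=\frac13\int_\Sigma w\,x\cdot\nu$. Hence $\mathcal D(w)\le3c\lambda$, which is \eqref{VI}. The general case follows by approximation.
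\end{proof}

\begin{lemma}\label{lem:cut}
Let $\phi(x)=(e\cdot x-c)_+$ with $|e|=1$, and suppose that $T:=E\cap\{\phi>0\}$ is not empty. Put $D:=\sup_T\phi$ and $Z:=\sup_Tz$. Let $\ell$ and $b$ be the diameter and the minimal width of the projection of $T$ on $e^\perp$. There is $c_1>0$ such that, if $b\le c_1Z$, then
\[
D\les b,\qquad P(T)\les\ell b,\qquad D\les b\,\Lambda(T)/\ell .
\]
\end{lemma}

\begin{proof}
For small $c_1$ we have $T\ne E$. Shrinking $E$ towards a maximum point of $\phi$ shows that $T$ contains a ball of radius $\ges D$. Hence $D\les b$, $P(T)\les\ell b$ and $|T|\simeq D\ell b$.

Let $T':=T\cap\{z\ge Z/2\}$, so that $|T'|\ge|T|/8$. Let $e'\perp e$ be the direction of minimal width. The projection of $T'$ along $e'$ has area at least $|T'|/b$, so $\int_{\partial T'}|e'\cdot\nu|\ges D\ell$. The face of $T'$ orthogonal to $e$ does not contribute to this integral. Its face at height $Z/2$ has area $\les|T|/Z\les c_1D\ell$. Since $|e'\cdot\nu|\le|e_\tau|$, the Cauchy--Schwarz inequality gives $\int_{\Sigma\cap T'}|e_\tau|^2\ges D^2\ell/b$.

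Let $\zeta(z)$ increase from $0$ to $1$ on $(Z/4,Z/2)$. Apply \eqref{N} to $\phi\zeta^2$, after smoothing the positive part. We find
\[
\int\phi\,dN\ges\int_{\Sigma\cap T}\big(\zeta^2|e_\tau|^2+2\phi\zeta\nabla\zeta\cdot e_\tau\big)\ge\frac12\int_{\Sigma\cap T'}|e_\tau|^2-C\frac{D^2\ell b}{Z^2}\ges\frac{D^2\ell}b .
\]
By \eqref{VI}, the left side is $\les D\Lambda(T)$.
\end{proof}

We introduce the decreasing function
\[
\bar G(z):=1+\frac{d\,z^{\alpha-1}}{(z+d)^{1+\alpha}},\qquad\text{for which}\qquad z\bar G(z)\le\int_0^z\bar G\les\min(1,z/d)^\alpha\quad\text{if }z\les1 .
\]

\begin{theorem}\label{thm:reg}
The surface $\Sigma$ is locally $C^{1,1}$, $G$ is continuous on $\Sigma$, and
\begin{equation}\label{curv}
G\les\bar G(z),\qquad|\nabla\nu|\les\frac1z\Big(\delta+\int_0^z\bar G\Big).
\end{equation}
If the face of $E$ in the tangent plane at $x\in\Sigma$ lies at a single height, then
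\begin{equation}\label{curv2}
\limsup_{y\to x}\frac{|\nu(y)-\nu(x)|}{|y-x|}\les\bar G(z_x).
\end{equation}
\end{theorem}

\begin{proof}
Let $\nu\ne\tilde\nu$ be outer normals at $x,y\in\Sigma$, and put $k:=|\nu-\tilde\nu|$. Let $r>0$ satisfy $|x-y|\le r\le cz_x$ with $c$ small. By \eqref{trans}, $\nu+\tilde\nu\neq0$. Consider the cap
\[
T:=\{X\in E:\ \nu\cdot(X-x)+\tilde\nu\cdot(X-y)+2kr>0\}.
\]
The defining function is at least $kr$ at $X=x$, so $D\ge kr/2$ and $Z\ge z_x$. On $T$, both scalar products lie in $(-2kr,0]$. So $T$ has width at most $4r$ in the direction $\nu-\tilde\nu$, which is orthogonal to $\nu+\tilde\nu$. Thus $b\le4r$, and Lemma \ref{lem:cut} gives
\begin{equation}\label{k}
k\les\Lambda(T)/\ell .
\end{equation}

The cap lies within distance $\les b$ of a segment $J\subset\overline T$ of length $\simeq\ell$. The height is affine on $J$ and reaches $Z/2$. By \eqref{morrey} and $\alpha<1$,
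\[
\Lambda(T)\les\frac1b\int_J\Lambda(B_{Cb}(X))\,d\cH^1(X)\les\int_J\Big(\frac bz\Big)^\alpha d\cH^1\les\ell\Big(\frac bZ\Big)^\alpha .
\]
Hence $k\les(r/z_x)^\alpha$. So $\Sigma$ is $C^{1,\alpha}$, with uniform bounds at scale $z_x$. By the boundary Schauder estimate \cite[Corollary 8.36]{GT} and Lemma \ref{lem:decay}, $g$ is continuous and $g\les dz^{-2}(z/(z+d))^{1+\alpha}$. This proves $G\les\bar G$.

We now estimate $\Lambda(T)$ again. The part of $T$ with $z\ge\min(Z,\rho)/2$ contributes $\les\ell b\,\bar G(Z)$. Each lower slice of $T$ has diameter $\les\ell b/Z$, because a chord of it and a highest point of $\overline T$ span a triangle of area at most $P(T)$. The coarea formula therefore gives
\[
\Lambda(T)\les\frac{\ell b}Z\Big(\delta+\int_0^Z\bar G\Big)\le\frac{\ell b}{z_x}\Big(\delta+\int_0^{z_x}\bar G\Big).
\]
With \eqref{k} this proves \eqref{curv}. Finally, as $r\to0$ the cap shrinks into the face at $x$. If this face lies at a single height, then eventually $\Lambda(T)\les\ell b\,\bar G(z_x)$, and \eqref{curv2} follows.
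\end{proof}

\begin{corollary}\label{cor:lipp}
The function $\partial_zh$ is continuous for $0\le z<\rho/2$. In particular $m$ is continuous. Moreover
\begin{equation}\label{lipp}
|\theta-\theta_L|\les d/z+z+o(1)\qquad\text{on }\Sigma,
\end{equation}
and the set $\Sigma_*:=\Sigma\cap\{\theta>(\theta_L+\theta_Y)/2\}$ lies at heights $z\les d$.
\end{corollary}

\begin{proof}
If $E$ contains, near a boundary point with $z<\rho/2$, a tangent ball of radius $r$, then the corresponding function $h(\omega,\cdot)$ is touched from below at $z$ by a function with second derivative $\ge-C/r$. By \eqref{curv}, $h(\omega,\cdot)$ is therefore locally $C^{1,1}$ on $(0,\rho/2)$. Consider a point where it is twice differentiable. Either it is affine on a nondegenerate interval containing that point, or the corresponding face lies at a single height and \eqref{curv2} applies. In both cases
\[
0\le-\partial_z^2h(\omega,z)\les\bar G(z).
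\]
As $\bar G$ is integrable, the continuous functions $\partial_zh(\cdot,z)$ converge uniformly to $m$ as $z\to0$.

For $z<z_1<\rho/2$ we also get $|\partial_zh(\omega,z)-\partial_zh(\omega,z_1)|\les d/z+z_1$. For fixed $z_1$, the normals of $\Sigma\cap\{z\ge z_1\}$ converge uniformly to those of $K$, on which $0\le\theta_L-\theta\les z$. Letting $z_1\to0$ slowly with $d$ gives \eqref{lipp}. The same convergence shows that $z=o(1)$ on $\Sigma_*$, and then \eqref{lipp} gives $z\les d$ there.
\end{proof}

\section{Young's law}\label{sec:young}

We now know that $N=\kappa\,(x\cdot\nu)\,\cH^2\llcorner\Sigma$. The next lemma is our substitute for the Euler--Lagrange equation.

\begin{lemma}\label{lem:loc}
We have $\cos\gamma\le\beta$ at $\cH^1$-a.e.\ point of $\Gamma$. For every bounded Borel function $\psi$ on $\mathbb S^2$,
\begin{align}
\int_\Sigma\psi(\nu)(\kappa-G)\,d\cH^2&=\int_\Gamma\psi(\nu)\,\frac{\beta-\cos\gamma}{\sin\gamma}\,d\cH^1,\label{mom0}\\
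\int_\Sigma\psi(\nu)\,z\,(\kappa-G)\,d\cH^2&=0.\label{mom1}
\end{align}
\end{lemma}

\begin{proof}
Write \eqref{VI} as $\int w\,d\tau\ge0$, where $\tau=\tau_+-\tau_-$ is a finite signed measure on $\oS$. By Strassen's theorem \cite{Str}, the inequality $\int w\,d\tau_-\le\int w\,d\tau_+$ for all convex $w$ implies that $\tau_+=\int\pi_x\,d\tau_-(x)$, where $\pi_x$ is a probability measure with barycenter $x$. For $\tau_-$-a.e.\ $x$, the measure $\pi_x$ lives on $E$, and therefore on the supporting plane at $x$ with normal $\nu(x)$.

We claim that $\nu(y)=\nu(x)$ for $\pi_x$-a.e.\ $y$. This is clear if $y\in\Sigma$. If $y\in\Gamma$, we may assume that $\Gamma$ has a unique normal $e_\omega$ at $y$, so that $\nu(x)$ is proportional to some $(e_\omega,-\mu)$. If $x\in\Gamma$, then $\mu=m(\omega)$ by definition. If $x\in\Sigma$, then $h(\omega,\cdot)$ is affine with slope $\mu$ on $[0,z_x]$, and again $\mu=m(\omega)$. This proves the claim.

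It follows that $\int\psi(\nu)\,d\tau=\int\psi(\nu)z\,d\tau=0$. Since $x\cdot\nu=h_E(\nu)\ges1$ can be absorbed into $\psi$, we obtain \eqref{mom0} and \eqref{mom1}. Finally, if $x\in\Gamma$, then $\pi_x$ lives on $\Gamma$, where the sign of $\tau$ is determined by $\nu$. So the claim forces $\tau_-(\Gamma)=0$.
\end{proof}

\begin{lemma}\label{lem:low}
We have $g\ges1/d$ everywhere on $\Sigma_*$, and $\kappa\ges1/d$ almost everywhere on $\Sigma_*$.
\end{lemma}

\begin{proof}
Let $y\in\Sigma_*$, $r:=d/(2\eps)$ and $\tilde x:=(x',z/a)$. The components of $\tilde x$ solve $\dv(a\nabla\,\cdot\,)=0$. The function $l:=\nu(y)\cdot(\tilde x-y)/r$ is nonpositive on $E$, and
\[
w:=l+Al^2-|\tilde x-y|^2/r^2
\]
is a subsolution for a large constant $A$. On the boundary of $\{l>0,\ |\tilde x-y|<r\}$, it is positive only where $l\ges1$. From such a point, move horizontally along $\nu'(y)$ by $Cd$, and then vertically to the height $-d/2$, where $v\ge1/2$. This path has length $\les d$ and stays at distance $\ges d$ from $E$. Harnack's inequality gives $v\ges1$ at the starting point. By comparison $v\ges w$, so $|\nabla v(y)|\ges1/d$. Thus $G_0:=\inf_{\Sigma_*}g\ges1/d$.

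Now let $\Sigma$ be twice differentiable at $y\in\Sigma_*$. Put $\nu_0:=\nu(y)$ and let $k>\kappa(y)$. For small $t>0$, let $E'$ be the convex hull of $E$ and $y_t:=y+t\nu_0$, and set
\[
\psi_t(\nu):=h_{E'}(\nu)-h_E(\nu)=(y_t\cdot\nu-h_E(\nu))_+,\qquad\Psi(t):=\int_\Sigma\psi_t(\nu)\,d\cH^2 .
\]
The set $V_t:=\{\nu:y_t\cdot\nu\ge h_E(\nu)\}$ shrinks to $\nu_0$. Near $y$, the body $E$ contains a tangent ball of radius $1/k$. Hence $1-\nu\cdot\nu_0\le kt\,\nu\cdot\nu_0$ on $V_t$. The normals of $\partial E'\setminus\partial E$ and of $\partial E\setminus\partial E'$ belong to $V_t$, and $\nu\cdot\nu_0$ has the same integral over these two sets. Therefore
\[
P(E')-P(E)\le\int_{\partial E'\setminus\partial E}(1-\nu\cdot\nu_0)\le kt\int_{\partial E\setminus\partial E'}\nu\cdot\nu_0\le kt\,\Psi'(t),
\]
where $\Psi'$ is the right derivative of the convex function $\Psi$. By Lemma \ref{lem:loc} and \eqref{mixed},
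\[
G_0\Psi(t)\le\int_\Sigma\psi_t(\nu)\,\kappa\le\int\psi_t\,dM_E\le2(P(E')-P(E))\le2kt\,\Psi'(t).
\]
So $\Psi(t)=O(t^{G_0/(2k)})$ as $t\to0$. But $\psi_t(\nu)\ge t/2$ on $\Sigma\cap B_{t/4}(y)$, so $\Psi(t)\ges t^3$. We conclude that $k\ge G_0/6$.
\end{proof}

\begin{theorem}\label{thm:young}
If $d$ is small enough, then $\delta=0$.
\end{theorem}

\begin{proof}
Suppose that $\delta>0$ along a sequence of minimizers with $d\to0$. We omit the index and pass to subsequences freely.

Call $\omega$ \emph{good} if $m(\omega)>m_Y$ and $m$ has a second order expansion at $\omega$ with $|m'(\omega)|\le1$ and $m''(\omega)\le1$. Good points have positive measure in every neighborhood of a maximum point of $m$. Indeed, by Corollary \ref{cor:m}, $m$ is semiconvex near that point. So $m'$ tends to $0$ there, and the singular part of $m''$ is nonnegative. If $m''>1$ held a.e.\ in a neighborhood, then $m$ would be strictly convex near its maximum.

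Let $L=L(\omega)\ge0$ be the largest $z$ such that $h(\omega,z)=h(\omega,0)+zm(\omega)$. Let $\omega$ be good, and let $x\in E$ be a point of height $L$ with $x'\cdot e_\omega=h(\omega,L)$. Then $x'\cdot e_{\tilde\omega}\le h(\tilde\omega,0)+Lm(\tilde\omega)$, with equality at $\tilde\omega=\omega$. So $x'-L(me_\omega+m'e_\omega^\perp)$ is a subgradient at $e_\omega$ of the support function of $E_0$. It follows that $\partial E$ contains a segment which starts on $\Gamma$, has direction $(me_\omega+m'e_\omega^\perp,1)$, and ends at $x$. This direction is bounded, and $\theta=\gamma(\omega)>\theta_Y$ along the segment.

\emph{Step 1: $L/d\to0$, uniformly over good points.} Otherwise, rescale by $1/d$ around the foot of a segment with $L\ge cd$. By (C), the limit is a horizontal cylinder. Its boundary contains a segment which is not horizontal, hence an open planar piece, of inclination at least $\theta_Y$. Near this piece the rescaled surfaces are graphs converging in $C^1$ to an affine function. So their mean curvatures tend to $0$ as distributions. This contradicts Lemma \ref{lem:low}.

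\emph{Step 2: at good points, $\beta-\cos\gamma\les(L/d)^\alpha$.} On a small arc $I$ around a good point $\omega$, let
\[
\chi(\tilde\omega):=m(\omega)+m'(\omega)(\tilde\omega-\omega)+(\tilde\omega-\omega)^2-s .
\]
For small $s>0$, Lemma \ref{lem:fill} applies, with $\xi\les1$. The function $\psi:=\mathbf 1_I(\partial_zh-\chi)_+$ depends only on the normal. It is positive on a nonempty open set, which shrinks into $\{\omega\}\times[0,L]$ as $s\to0$. The normal curvature of $\Sigma$ in the horizontal direction is $\sin\theta$ times the curvature of the slice. Hence $d\omega\,dz\le\kappa\,d\cH^2$ in the coordinates $(\omega,z)$. By \eqref{fill} and \eqref{mom1},
\[
\min_If'(\chi)\iint\psi\,dS_z\,dz\les\iint z\psi\,d\omega\,dz\le\int_\Sigma z\psi\kappa=\int_\Sigma z\psi G\les\sup_{\{\psi>0\}}(z\bar G)\iint\psi\,dS_z\,dz .
\]
The second expression is positive, so we may divide by $\iint\psi\,dS_z\,dz$. Letting $s\to0$ proves the claim. In particular $L>0$ at good points. By Step 1 and the continuity of $m$, we also get $\delta\to0$.

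\emph{Step 3: the balance on one segment.} Discard a null subset of $\{m>m_Y\}$ so that on the remaining set $A$ the measures $S_0$ and $m''$ are absolutely continuous, and the face with normal $(e_\omega,-m(\omega))$ is a point or a segment which is not horizontal. This is possible because only countably many faces are two-dimensional or are segments of $\Gamma$. Let $R_0$ be the density of $S_0$, and set
\[
R(\omega,z):=R_0(\omega)+z\,(m+m'')(\omega).
\]
For $z>0$ we claim that $S_z=R\,d\omega$ on $A\cap\{L\ge z\}$. Indeed, $h(\cdot,z)-h(\cdot,0)-zm$ vanishes on $\{L\ge z\}$. In $\{m>m_Y\}$ its derivative is locally $BV$, and vanishes at all but countably many points of $\{L\ge z\}$. The diffuse part of the derivative of a $BV$ function does not charge its level sets \cite[Proposition 3.92]{AFP}, and there are no atoms in $A\cap\{L\ge z\}$. This proves the claim.

The direction of a segment in $\Sigma$ lies in the kernel of the second fundamental form. So the horizontal normal curvature along it equals $\kappa\sin^2\iota$, where $\iota=\iota(\omega)$ is the angle between the segment and $e_\omega^\perp$. Hence, on $\{\omega\in A,\ 0<z<L\}$,
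\[
\sin\gamma\,d\cH^2=R\,d\omega\,dz,\qquad\kappa\sin\gamma\,d\cH^2=\sigma(\omega)\,d\omega\,dz,\qquad\sigma:=\frac{\sin\gamma}{\sin^2\iota}\ges1 .
\]
Test \eqref{mom0} and \eqref{mom1} with functions carried by the normals of these faces. For a.e.\ $\omega\in A$ we obtain
\begin{equation}\label{ray}
\int_0^L(\sigma-GR)\,dz=(\beta-\cos\gamma)R_0\ge0,\qquad\int_0^Lz\,(\sigma-GR)\,dz=0,
\end{equation}
and $R\ge0$ on $[0,L]$. For each $d$, fix a good point with these properties.

Since $\sigma$ does not depend on $z$, \eqref{ray} implies
\begin{equation}\label{bary}
\int_0^L\Big(\frac L2-z\Big)\,G\,R\,dz\le0 .
\end{equation}
Let $\bar R:=R(\omega,L/2)$. The second identity in \eqref{ray} and \eqref{curv} give $L^2\les\bar RL(L/d)^\alpha$, so $L/\bar R\to0$. Write $R(\omega,Lt)=\bar R\,(1+s(t-\frac12))$. Then $s\ge-2$ because $R\ge0$. Since $\omega$ is good, $s=L(m+m'')/\bar R\le o(1)$. So we may assume that $s\to s_\infty\in[-2,0]$.

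\emph{Step 4: the pressure along the segment.} Rescale by $1/L$ around the foot of the chosen segment. The limit is again a cylinder. By \eqref{curv} and Steps 1 and 2, the curvatures tend to zero locally uniformly in $\{z>0\}$. So the limit is a wedge resting on $\partial H$, with edge through the origin and opening $\lim\gamma=\theta_Y$. The electrode recedes to infinity, since $d/L\to\infty$.

Normalize the rescaled functions $v$ to equal $1$ at $-e_3$. By (B) they converge locally uniformly to a positive solution of $\dv(a\nabla V)=0$ outside the wedge, which vanishes on the wedge. Such a solution is unique up to a factor. Indeed, (B) applied at all scales shows that any two, $V$ and $V_0$, are comparable. Then $V-(\inf V/V_0)V_0$ must vanish, since otherwise it too would be comparable to $V_0$. In the polar coordinates of Lemma \ref{lem:decay}, one solution is
\[
V_0=\varrho^p\,\frac{\sin(p(\varphi-\theta_Y))}{\sin(p(\pi-\theta_Y))}\ \text{ for }\theta_Y\le\varphi\le\pi,\qquad V_0=\varrho^p\,\frac{\sin(p(2\pi-\varphi))}{\sin(p\pi)}\ \text{ for }\pi\le\varphi\le2\pi,
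\]
where $\cot(p(\pi-\theta_Y))+\eps\cot(p\pi)=0$. The left side of this equation is positive at $p=1/2$ and tends to $-\infty$ as $p\to1^-$, so there is a root $p\in(1/2,1)$.

The rescaled surfaces are locally uniformly $C^{1,1}$ in $\{z>0\}$. So the gradients converge up to the boundary there, by the Schauder estimate. Along the segment, $\lambda/g\les d$ by Lemma \ref{lem:low}. Therefore
\[
\frac{G(\omega,Lt)}{G(\omega,L)}\longrightarrow t^{2p-2}\qquad\text{locally uniformly for }t\in(0,1].
\]
We pass to the limit in \eqref{bary}, using Fatou's lemma on $(0,1/2)$, and find
\[
\int_0^1\Big(\frac12-t\Big)\,t^{2p-2}\Big(1+s_\infty\Big(t-\frac12\Big)\Big)\,dt\le0 .
\]
Since $p<1$ and $s_\infty\in[-2,0]$, the weight multiplying $\frac12-t$ is strictly decreasing. So the integral is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\delta=0$, \eqref{curv} gives $|\nabla\nu|\les d^{-\alpha}z^{\alpha-1}$. By \eqref{trans}, the polar angle and the height are uniformly bi-Lipschitz coordinates on $\Sigma\cap\{z<\rho/2\}$. Join two nearby points $x,y$ of this set by a path which rises by $|x-y|$, moves across, and descends. Integrating along it gives $|\nu(x)-\nu(y)|\les(|x-y|/d)^\alpha$. At heights $z\ges1$ this bound is immediate. So $\nu$ extends to $\Gamma$ with the same modulus of continuity, which proves (i).

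By Lemma \ref{lem:loc} and Theorem \ref{thm:young}, $\cos\gamma=\beta$ almost everywhere on $\Gamma$. By continuity, $\theta=\theta_Y$ everywhere on $\Gamma$, which is (ii). The first estimate in (iii) follows from (i) and (ii), because $x$ lies at distance $\les z$ from $\Gamma$. The second is \eqref{lipp}.
\end{proof}

\end{document}
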